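\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{coro}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fdiv}{Fdiv}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Frob}{\mathrm{F}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\h}{\mathrm{h}}
\renewcommand{\hat}{\widehat}
\def\too{\longrightarrow}
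\def\cO{\mathcal{O}} \def\cP{\mathcal{P}} \def\cJ{\mathcal{J}}
\def\sE{\mathscr{E}} \def\sM{\mathscr{M}}
\def\sV{\mathscr{V}} \def\sX{\mathscr{X}}
\def\fm{\mathfrak{m}} \def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}} \def\fQ{\mathfrak{Q}}
\def\bA{\mathbb{A}} \def\FF{\mathbb{F}}

\begin{document}

\begin{center}
{\bf\Large $\Frob$-divided objects and the relative \'etale homotopy type

\medskip

for morphisms with non-reduced fibres}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\medskip

\begin{center}
\begin{minipage}{15cm}
{\small {\bf Abstract.} Let $S$ be a locally noetherian algebraic space of
characteristic $p$ and $\sX\to S$ an algebraic stack which is locally of finite
type and universally open, for instance flat. We prove that the colimit of the
Frobenius system $\sX\to\sX^{p/S}\to\sX^{p^2/S}\to\cdots$ among
pro-Deligne-Mumford $\infty$-stacks is the relative \'etale homotopy type of
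$\sX/S$. Huang, Orecchia and Romagny proved the $1$-truncated statement for flat
morphisms with geometrically reduced fibres, and suggested the higher one. Over a
quasi-excellent base, we characterize the morphisms of finite type for which the
statement holds locally on $\sX$, and we compute the sheaf of $\Frob$-divided
functions of every morphism of finite type. The main tool is an identity
principle for such functions.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $S$ be an algebraic space of characteristic $p$ and let $\sX,\sM$ be stacks
over $S$. An {\em $\Frob$-divided object} of $\sM$ over $\sX$ is a system of
$S$-morphisms $x_i:\sX^{p^i/S}\to\sM$, $i\ge0$, compatible with relative
Frobenius. These objects are classified by a stack $\Fdiv(\sM)$. The case of
vector bundles goes back to Gieseker and Katz~\cite{Gi75}; see \cite{TZ19} and
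\cite{LZ25} for later developments.

The case where $\sM$ is Deligne-Mumford was taken up by Huang, Orecchia and
Romagny. Following them, call a morphism {\em separable} if its fibres are
geometrically reduced. For $S$ noetherian, $\sX\to S$ flat, finitely presented
and separable, and $\sM$ quasi-separated, Theorem~A of \cite{HOR} identifies
$\Frob$-divided objects with morphisms to $\sM$ from the \'etale fundamental
pro-groupoid $\Pi_1(\sX/S)$. In \cite[\S1.2]{HOR} it is suggested that higher
Deligne-Mumford stacks should detect the entire relative \'etale homotopy type.

The proof in \cite{HOR} is organized around the morphism $X\to\pi_0(X/S)$ to the
space of connected components. Without separability this morphism need not
exist, as the double cover $x^2=tx$ of the $t$-line shows
\cite[\S3.1]{HOR}. In this article we show that the theorem nevertheless holds
without separability, that flatness can be weakened, and that the higher version
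is true. We then determine how far the hypotheses on $\sX$ can be relaxed.

\subsection{Coperfection and the \'etale homotopy type}

From now on stacks are higher stacks; definitions are recalled
in~\ref{ss:higher}. The relative \'etale homotopy type $\Pi_\infty(\sX/S)$ is the
pro-object which pro-represents morphisms from $\sX$ to \'etale $S$-stacks
(\cite{BS16}, \cite{CE18}). Since relative Frobenius is invertible on \'etale
stacks, there is a map, functorial in $\sX$ and $\sM$:
\[
\Theta_{\sX,\sM}:\Map(\Pi_\infty(\sX/S),\sM)\too\Map(\sX,\Fdiv(\sM)).
\]

\medskip

\noindent{\bf Theorem A.}
{\em Let $S$ be an algebraic space of characteristic $p$ and $\sX\to S$ an
algebraic stack, locally of finite presentation. Assume that either
\begin{enumerate}
\item[\rm(1)] $S$ is locally noetherian and $\sX\to S$ is universally open
(e.g.\ flat), or
\item[\rm(2)] $S$ is arbitrary and $\sX\to S$ is flat and separable.
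\end{enumerate}
Then $\Theta_{\sX,\sM}$ is an equivalence for every Deligne-Mumford
$\infty$-stack $\sM$ over $S$.}

\medskip

See~\ref{theo:A}. No finiteness, separation or truncation condition is put on
$\sM$. In~(1) the noetherian hypothesis cannot be dropped, even for finite flat
morphisms (Example~\ref{ex:nonnoeth}). As in \cite{HOR}, the theorem can be read
as the computation of a colimit, the {\em coperfection} of $\sX$.

\medskip

\noindent{\bf Theorem A'.}
{\em Under the same hypotheses, $\Pi_\infty(\sX/S)$ is the colimit of
\[
\sX\too\sX^{p/S}\too\sX^{p^2/S}\too\cdots
\]
in pro-Deligne-Mumford $\infty$-stacks over $S$, that is, the universal such
object receiving a morphism from this system. For each $n\ge0$, its truncation
$\Pi_n(\sX/S)$ is the colimit in pro-Deligne-Mumford $n$-stacks.}

\medskip

See~\ref{coro:A'}. For $n=1$, the equivalence of groupoids given by
\cite[Theorem~A]{HOR} thus remains true when the word ``separable'' is deleted
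(Remark~\ref{rema:Pi1}).

\subsection{The exact range of validity; arbitrary morphisms}
\label{ss:range}

Some hypothesis on $\sX\to S$ is needed. If $\sX$ is the origin of
$S=\Spec k[t]$ and $\sM=\bA^1_S$, then $\Theta$ is the inclusion of the
henselization $k[t]^\h_{(t)}$ into $k[[t]]$. The next theorem says that over a
quasi-excellent base, all obstructions are of this kind.

A {\em chart} of $\sX/S$ is an $S$-morphism of affine schemes $g:U\to E$, where
$U$ is smooth over $\sX$ and $E$ is \'etale over $S$. Let $S$ be locally
noetherian. A {\em gap} of $g$ is a pair $(\eta,e)$ where $\eta\notin g(U)$ is an
associated point of $E$ and $e\in g(U)$ is a specialization of $\eta$. The gap is
{\em complete} if the local ring at $e$ of the integral scheme
$\overline{\{\eta\}}$ has a complete henselization. Open morphisms have no gaps.

\medskip

\noindent{\bf Theorem B.}
{\em Let $S$ be a locally noetherian algebraic space of characteristic $p$ and
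$\sX\to S$ an algebraic stack, locally of finite type. Then $\Theta_{\sX,\sM}$ is
fully faithful for every Deligne-Mumford $\infty$-stack $\sM$. Consider the
conditions:
\begin{enumerate}
\item[\rm(a)] $\Theta_{\sX',\sM}$ is an equivalence for all $\sX'$ smooth over
$\sX$ and all Deligne-Mumford $\infty$-stacks $\sM$ locally of finite type
over $S$;
\item[\rm(b)] $\Theta_{U,\bA^1_S}$ is bijective for all charts $U\to E$;
\item[\rm(c)] all gaps of all charts are complete.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[\rm(1)] We have {\rm(a)} $\Leftrightarrow$ {\rm(b)} $\Rightarrow$ {\rm(c)}.
If $S$ is quasi-excellent, the three conditions are equivalent.
\item[\rm(2)] If $S$ is quasi-excellent and no chart has a gap, then {\rm(a)}
holds with no finiteness condition on $\sM$.
\item[\rm(3)] Condition {\rm(a)} holds after every base change $S'\to S$ locally
of finite type if and only if $\sX\to S$ is universally open.
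\end{enumerate}}

\medskip

See~\ref{theo:B}. For example, a scheme of finite type over a normal variety $S$
satisfies~(a) if and only if each of its irreducible components dominates $S$
(Corollary~\ref{coro:normal}). This includes blow-ups. By contrast, (a) fails for
the blow-up of the closed point of a certain non-excellent regular local ring
(Example~\ref{ex:nagata}), so (c) $\Rightarrow$ (a) is false for general
noetherian bases. We have no geometric criterion for~(a) in that generality.

When (a) fails, the $\Frob$-divided functions can still be computed. They form a
completion of the \'etale inverse image of $\cO_S$.

\medskip

\noindent{\bf Theorem C.}
{\em Let $S$ be a quasi-excellent scheme of characteristic $p$ and $f:X\to S$ any
morphism of schemes which is locally of finite type. On the small \'etale site of
$X$, let $\cJ_i$ be the kernel of $f^{-1}\cO_S\to\cO_{X^{p^i/S}}$. Then
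\[
\lim_i\,(f^{-1}\cO_S/\cJ_i)\too\lim_i\,\cO_{X^{p^i/S}}
\]
is an isomorphism. If $(x_i)$ is an $\Frob$-divided object over $X$ of a
Deligne-Mumford $\infty$-stack locally of finite type over $S$, then each $x_i$
factors, \'etale locally on $X$, through an unramified $S$-scheme.}

\medskip

See Theorem~\ref{theo:completion} and Corollary~\ref{coro:isotrivial}.

\subsection{Overview of the paper and notations}

In Section~\ref{sec:stacks} we reduce the study of $\Theta$ to that of a morphism
of sheaves of sets on a small \'etale site. Section~\ref{sec:functions} contains
the commutative algebra: we expand an $\Frob$-divided function in a completed
local ring of the base, show that the expansion determines the germ, and decide
when it is algebraic. In Section~\ref{sec:main} we treat targets which are not of
finite type and prove the theorems above.

Three ideas are borrowed from \cite{HOR}: the compatibility of $\Fdiv$ with
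\'etale atlases (2.3.2 there), the use of the fact that an iterate of Frobenius
kills a nilpotent ideal (4.2.1), and the passage from artinian to complete bases
(4.3.1). Hypotheses and numbers quoted from \cite{HOR} are those of the 2019
preprint. The journal version uses a $\Pi_1$ which generalizes the enlarged
fundamental group of SGA~3; we claim no novelty in the case where $\sX$ is flat
and separable and $\sM$ is a $1$-stack.

All rings are $\FF_p$-algebras. We abbreviate $X^{p^i/S}=X\times_{S,\Frob^i}S$ to
$X_i$ and $A\otimes_{R,\Frob^i}R$ to $A_i$; the base acts through the second
factor. The symbol $\Map$ denotes the $\infty$-groupoid of $S$-morphisms. Sheaves
on a scheme and inverse images $f^{-1}$ refer to the small \'etale site.

\section{\'Etale stacks and $\Frob$-divided objects}
\label{sec:stacks}

This section is formal, and $S$ is any algebraic space of characteristic $p$. We
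fix the language (\ref{ss:higher}), construct $\Theta$ (\ref{ss:comparison}), and
reduce its study to affine sources and targets (\ref{ss:reduction}).

\subsection{Higher stacks}
\label{ss:higher}

A {\em stack} is a sheaf of $\infty$-groupoids on affine $S$-schemes for the
\'etale topology. It is {\em algebraic} if it is $n$-geometric for some $n$, with
respect to smooth atlases \cite{TV08}. An algebraic stack lies in the closure
under colimits of the sources of its charts, as one sees by induction on $n$
using the \v Cech nerve of an atlas. We say that it is flat, separable,
universally open, or locally of finite type or presentation over $S$ if all its
charts are so.

We use the following standard facts, see \cite{Ca20} and \cite{CE18}. Restriction
of stacks to the small \'etale site $S_\et$ has a left adjoint, which is fully
faithful and left exact, and which turns inverse images of sheaves into base
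changes. The stacks in its essential image are called {\em \'etale $S$-stacks};
they are the colimits of affine \'etale $S$-schemes. We write $\sM^\et\to\sM$ for
the counit, so that
\[
\Map(\sE,\sM^\et)=\Map(\sE,\sM)\quad\text{for all \'etale $S$-stacks }\sE.
\]
For a scheme $f:X\to S$, the restriction of $\sM^\et$ to $X_\et$ is
$f^{-1}(\sM|_{S_\et})$.

A morphism $\sV\to\sM$ is {\em \'etale} if its base change to any affine scheme
$T\to\sM$ is an \'etale $T$-stack. A {\em Deligne-Mumford $\infty$-stack} is a
stack $\sM$ with a covering family of \'etale morphisms $V_\alpha\to\sM$ from
affine schemes. It is {\em locally of finite type} if the $V_\alpha$ can be taken
so over $S$, and an {\em $n$-stack} if it is $n$-truncated. Ordinary
Deligne-Mumford stacks are examples with $n=1$.

The functor $\sE\mapsto\Map(\sX,\sE)$ on \'etale $S$-stacks is accessible and
left exact. The pro-object $\{\sE_\lambda\}$ which pro-represents it is the
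relative \'etale homotopy type $\Pi_\infty(\sX/S)$, see
\cite[Theorem~1.2]{CE18}. For every stack $\sM$ we obtain
\begin{equation}\label{eq:Pi}
\Map(\Pi_\infty(\sX/S),\sM)=\colim_\lambda\Map(\sE_\lambda,\sM^\et)
=\Map(\sX,\sM^\et).
\end{equation}

\subsection{The comparison morphism}
\label{ss:comparison}

Define $\Fdiv(\sM)(T)=\lim_i\Map(T_i,\sM)$, the transition maps being given by
relative Frobenius. This is a stack, with a projection to $\sM$. For every stack
$\sX$ we have
\begin{equation}\label{eq:Fdiv}
\Map(\sX,\Fdiv(\sM))=\lim_i\Map(\sX_i,\sM),
\end{equation}
because both sides turn colimits in $\sX$ into limits.

\begin{lemma}\label{lemma:cartesian}
If $\sV\to\sM$ is \'etale, then $\Fdiv(\sV)=\sV\times_\sM\Fdiv(\sM)$ and
$\sV^\et=\sV\times_\sM\sM^\et$.
\end{lemma}

\begin{proof}
For $T$ affine, $T\to T_i$ is a universal homeomorphism, so it identifies the
small \'etale sites. Hence $\sV(T_i)=\sV(T)\times_{\sM(T)}\sM(T_i)$, and the limit
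over $i$ gives the first formula. For the second, write $\sM^\et$ as a colimit of
affine \'etale $S$-schemes. Since colimits commute with base change,
$\sV\times_\sM\sM^\et$ is an \'etale $S$-stack. It has the universal property of
$\sV^\et$.
\end{proof}

In particular $\Fdiv(\sE)=\sE$ for an \'etale $S$-stack $\sE$. We deduce a
morphism over $\sM$:
\[
\theta_\sM:\sM^\et=\Fdiv(\sM^\et)\too\Fdiv(\sM).
\]
Using \eqref{eq:Pi}, we define $\Theta_{\sX,\sM}=\Map(\sX,\theta_\sM)$.

\subsection{Reduction to the affine case}
\label{ss:reduction}

Let $f:X\to S$ be a morphism of schemes. Let $\cO_i$ be the sheaf
$U\mapsto\cO(U_i)$ on $X_\et$, and let
\[
\cP=\cP_{X/S}=\lim_i\cO_i
\]
be the sheaf of {\em $\Frob$-divided functions}. For $X=\Spec A$ and $S=\Spec R$,
the ring $\cP(X)=\lim A_i$ is called the preperfection of $A$ in \cite{HOR}. The
restriction of $\theta_{\bA^1}$ to $X_\et$ is a morphism of sheaves of rings
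\[
\iota:f^{-1}\cO_S\too\cP .
\]
Both $\cP$ and $\iota$ are functorial for commutative squares, and unchanged if
$S$ is replaced by an \'etale $S$-scheme through which $f$ factors. If
$S=\Spec R$ and $C$ is an $R$-algebra, the restriction of $\theta_{\Spec C}$ is
the morphism of sheaves of sets induced by $\iota$:
\[
\theta_C:f^{-1}\underline{\Hom}_{R\text{-alg}}(C,\cO_S)\too
\underline{\Hom}_{R\text{-alg}}(C,\cP).
\]

\begin{rema}\label{rema:fp}
A presentation of $C$ expresses $\underline{\Hom}_{R\text{-alg}}(C,\cO_S)$ as an
equalizer of maps between products of copies of $\cO_S$. Hence if $\iota$ is an
isomorphism, so is $\theta_C$ as soon as $C$ is finitely presented, or $f^{-1}$
commutes with all products.
\end{rema}

\begin{prop}\label{prop:reduction}
Let $\sX$ be an algebraic stack and $\sM$ a Deligne-Mumford $\infty$-stack over
an algebraic space $S$. If $\theta_C$ is a monomorphism (resp.\ an isomorphism)
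for all charts $U\to E$ of $\sX/S$ and all $\cO(E)$-algebras $C$, then
$\Theta_{\sX,\sM}$ is fully faithful (resp.\ an equivalence). If $\sM$ is locally
of finite type, it suffices to consider algebras $C$ of finite type.
\end{prop}

\begin{proof}
The source and the target of $\Map(\sX,\theta_\sM)$ turn colimits in $\sX$ into
limits. Fully faithful maps and equivalences are stable under limits. We may
therefore assume that $\sX=U$ is the source of a chart $U\to E$. Since $E\to S$
is \'etale, the formation of $\theta_\sM$ commutes with base change to $E$, and
we may assume $S=E$.

Choose an \'etale covering $V_\alpha=\Spec C_\alpha\to\sM$. By
Lemma~\ref{lemma:cartesian}, $\theta_{V_\alpha}$ is the base change of
$\theta_\sM$ along $V_\alpha\to\sM$. Restrict all these stacks to $U_\et$. Fibre
products are preserved, the $V_\alpha$ still cover $\sM$, and
$\theta_{V_\alpha}$ becomes $\theta_{C_\alpha}$. In an $\infty$-topos,
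monomorphisms and equivalences are detected after base change along a covering
\cite[\S6.2.3]{Lu09}. So $\theta_\sM|_{U_\et}$ is a monomorphism (resp.\ an
equivalence), and we take sections over $U$.
\end{proof}

\section{The sheaf of $\Frob$-divided functions}
\label{sec:functions}

In this section we study $\iota$. The artinian case (\ref{ss:artinian}) allows us
to embed the stalks of $\cP$ in completed local rings of the base
(\ref{ss:expansion}). We then find conditions for $\iota$ to be an isomorphism,
sufficient ones in \ref{ss:open} and \ref{ss:excellent} and necessary ones in
\ref{ss:necessary}. We end with separable algebras over arbitrary rings, and with
examples.

Up to the end of \ref{ss:necessary}, $R$ is a noetherian ring, $A$ is an
$R$-algebra of finite type, and $f:X\to S$ is the morphism of spectra. All the
hypotheses that we shall put on $f$ pass to affine \'etale $X$-schemes, so in
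studying a germ of $\cP$ we may assume that it is defined on $X$.

\subsection{Artinian bases}
\label{ss:artinian}

\begin{lemma}\label{lemma:flat}
Let $I\subset R$ be an ideal such that $A/IA$ is flat over $R/I$. Then
$A_i/I^nA_i$ is flat over $R/I^n$ whenever $p^i\ge n$.
\end{lemma}

\begin{proof}
The map $\Frob^i:R\to R/I^n$ factors through $R/I$, so $A_i/I^nA_i$ is a base
change of the $R/I$-algebra $A/IA$.
\end{proof}

For flat $A$, the next result is \cite[Theorem~4.2.1]{HOR}.

\begin{prop}\label{prop:artinian}
If $R$ is artinian local with residue field $k$, then $\iota$ is an isomorphism.
Thus $\cP(X)=\cO(\pi)$, where $\pi$ is the finite \'etale $R$-scheme lifting
$\pi_0(X_k/k)$.
\end{prop}

\begin{proof}
The morphism $X\to\pi$ is initial among morphisms to \'etale $R$-schemes, so
$\Gamma(X,f^{-1}\cO_S)=\cO(\pi)$.

Assume first that $R=k$ is algebraically closed and $X$ is connected. Then
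$\lim A_i$ is the limit of $A$ under absolute Frobenius. Let $a=(a_i)$ be an
element. If $a_0$ vanishes at a closed point $x$, then
$a_i=a_{i+j}^{p^j}\in\fm_x^{p^j}$ for all $i,j$, so all $a_i$ are zero in
$\cO_{X,x}$. Subtracting constants, we deduce that $a_0$ is locally constant,
hence constant, and then that $a\in k$. If $R=k$ is any field, the injections
$\cO(\pi)\otimes\bar k\to(\lim A_i)\otimes\bar k\to\lim(A_i\otimes\bar k)$ have a
bijective composite by what precedes, so $\cO(\pi)=\lim A_i$.

In general, for a finite $R$-module $M$ consider
$\iota_M:f^{-1}(\cO_S\otimes_RM)\to\lim_i(\cO_i\otimes_RM)$. The source is exact
in $M$. The target is left exact, since $\cO_i$ is $R$-flat for large $i$ by
Lemma~\ref{lemma:flat}. We have just seen that $\iota_k$ is an isomorphism. By
induction on the length, so is every $\iota_M$.
\end{proof}

\subsection{Expansions and the identity principle}
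\label{ss:expansion}

Let $x$ be a geometric point of $X$ lying over $s\in S$. We denote by $R_x$ the
strict henselization of $S$ at $f(x)$, by $\fm$ its maximal ideal and by
$\hat R_x$ its completion. Thus $R_x$ is the stalk of $f^{-1}\cO_S$ at $x$. The
stalk $\cO_{i,x}$ is a strict henselization of $X_i$, hence a noetherian local
$R_x$-algebra. Since $R_x\to\hat R_x$ is faithfully flat, the module
\[
Q_x=\hat R_x/R_x
\]
is flat over $R_x$.

Base change to $\cO_{S,s}/\fm_s^n$ and Proposition~\ref{prop:artinian} give maps
$\cP_x\to R_x/\fm^n$. Their limit is a morphism of $R_x$-algebras
\[
\cP_x\too\hat R_x,\qquad a\longmapsto a(x).
\]
We call $a(x)$ the {\em expansion} of $a$ at $x$. By functoriality of $\iota$,
expansions are compatible with pullback along $S$-morphisms $X'\to X$ of finite
type and with noetherian base change. By construction, if $a=(a_i)$ then
\begin{equation}\label{eq:congruence}
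a_i\text{ and }a(x)\text{ have the same image in }\cO_{i,x}/\fm^n\cO_{i,x}
\text{ for all }i,n.
\end{equation}

\begin{lemma}\label{lemma:vanishing}
We have $a(x)=0$ if and only if $a_i=0$ in $\cO_{i,x}$ for all $i$.
\end{lemma}

\begin{proof}
The direct implication follows from \eqref{eq:congruence} and Krull's
intersection theorem. Conversely, for $p^i\ge n$ the local map
$R_x/\fm^n\to\cO_{i,x}/\fm^n\cO_{i,x}$ is flat by Lemma~\ref{lemma:flat}, hence
injective.
\end{proof}

For $a\in\cP(X)$, the locus $Z(a)\subset X$ where the expansion vanishes is
therefore the intersection of the open sets $X\setminus\operatorname{Supp}(a_i)$.
The content of the next result is that this infinite intersection is open.

\begin{prop}[Identity principle]\label{prop:identity}
For each $a\in\cP(X)$, the set $Z(a)$ is open and $a$ restricts to $0$ on it. As
$a$ varies, only finitely many sets $Z(a)$ occur.
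\end{prop}

\begin{proof}
We show that $X$ has a finite partition into locally closed subsets such that
every $Z(a)$ is a union of pieces. This suffices: $Z(a)$ is then constructible
and stable under generization, hence open, and all $a_i$ vanish on it.

The formation of $Z(a)$ commutes with restriction to subschemes. By noetherian
induction it is enough to treat the case where $X$ is integral, and to show that
after replacing $X$ by a dense open subset independent of $a$, each $Z(a)$ is
empty or equal to $X$. Let $\fp=\ker(R\to A)$. By generic flatness, after
inverting an element of $R\setminus\fp$, both $A$ and
$\bigoplus_n\fp^n/\fp^{n+1}$ are flat over $R/\fp$. Then
$R/\fp^n\to R_\fp/\fp^nR_\fp$ is injective for all $n$. By
Lemma~\ref{lemma:flat}, so is
\[
A_i/\fp^nA_i\too A_i\otimes_RR_\fp/\fp^nR_\fp\qquad\text{for }p^i\ge n.
\]
Assume that $Z(a)$ is nonempty. It then contains the generic point of $X$. Since
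the fibre over $\fp$ is connected, Proposition~\ref{prop:artinian} shows that $a$
vanishes after base change to $R_\fp/\fp^nR_\fp$. Hence $a_i\in\fp^nA_i$ for
$p^i\ge n$. The transition maps being $R$-linear, this holds for all $i$ and $n$.
Finally $\fp A_i$ is nilpotent, because the $p^i$-th powers of the elements of
$\fp$ vanish in $A_i$. So $a=0$.
\end{proof}

\begin{coro}\label{coro:stalks}
The maps $R_x\to\cP_x\to\hat R_x$ are injective. Thus $\iota$ is a monomorphism,
and it is an isomorphism if and only if $a(x)\in R_x$ for all $x$ and all
$a\in\cP_x$. \qed
\end{coro}

\subsection{Universally open morphisms}
\label{ss:open}

The idea here is to compute an expansion on a finite quasi-section, in the spirit
of \cite[IV, \S14.5]{EGA}.

\begin{theo}\label{theo:open}
If $f$ is universally open, then $\iota$ is an isomorphism.
\end{theo}

\begin{proof}
Let $a\in\cP(X)$ and let $x$ be a geometric point. We must show that
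$\alpha=a(x)$ lies in $R_x$. After base change we may assume $R=R_x$. By
Proposition~\ref{prop:artinian}, the expansion is constant on each connected
component of the closed fibre, so we may assume that $x$ is a closed point of
that fibre. Choose $t_1,\dots,t_d\in\cO_{X,x}$ lifting a system of parameters of
the local ring of the fibre, and let $B=\cO_{X,x}/(t_1,\dots,t_d)$. Since $R$ is
henselian, $B$ is finite over $R$ \cite[IV, 18.5.11]{EGA}.

\smallskip

\noindent Step 1. {\em The map $\Spec B\to S$ is surjective.} Let $\fq$ be a
non-maximal prime of $R$ and $V$ a discrete valuation ring dominating $R/\fq$,
with uniformizer $\varpi$. Let $\cO'$ be the local ring of $X_V$ at a point
over~$x$. Then $\dim\cO'/\varpi=d$ and $\dim\cO'/(\varpi,t_1,\dots,t_d)=0$. As
$X_V\to\Spec V$ is open, $\varpi$ lies in no minimal prime of $\cO'$, so
$\dim\cO'=d+1$. Therefore $\cO'/(t_1,\dots,t_d)$ has positive dimension, and has
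a prime not containing $\varpi$. Its contraction to $B$ lies over $\fq$.

\smallskip

\noindent Step 2. {\em The map $R\to B_i$ is injective for large $i$.} By primary
decomposition there is an $n$ such that $R$ embeds in
$\prod_{\fq\in\Ass R}R_\fq/\fq^nR_\fq$. For $p^i\ge n$, the algebra
$B_i\otimes_RR_\fq/\fq^nR_\fq$ is flat over $R_\fq/\fq^nR_\fq$ by
Lemma~\ref{lemma:flat}, and nonzero by Step~1. So it is faithfully flat, and the
claim follows.

\smallskip

\noindent Step 3. Pull $a$ back to $(b_i)\in\lim B_i$; its expansion is still
$\alpha$. The ring $B_i$ is finite and local over $R$, hence strictly henselian,
and its completion is $B_i\otimes_R\hat R$. By \eqref{eq:congruence} we have
$b_i\otimes1=1\otimes\alpha$ in this completion. So the class of $\alpha$ in
$Q_x$ is killed by $Q_x\to B_i\otimes_RQ_x$. For large $i$ this map is injective,
by Step~2 and the flatness of $Q_x$. Hence $\alpha\in R$.
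\end{proof}

\subsection{Quasi-excellent bases}
\label{ss:excellent}

In this subsection $R$ is quasi-excellent. We use this only through the following
fact. If $D$ is an integral quotient of $R_x$, then $D$ is henselian with
geometrically regular formal fibres \cite[Tag~07QR]{SP}. Consequently $\hat D$ is
a domain and $\Frac D$ is algebraically closed in $\Frac\hat D$
\cite[IV, 18.9.1--18.9.3]{EGA}.

We say that a prime of $R_x$ {\em lifts} if it is the contraction of a prime of
$\cO_{0,x}$. It is equivalent to ask that it be the contraction of a prime of
$\cO_{i,x}$, since $X\to X_i$ is a universal homeomorphism over $S$.

\begin{lemma}\label{lemma:primary}
Let $\fQ\subset R_x$ be a primary ideal whose radical $\fq$ lifts. Then for all
$a\in\cP_x$, the class of $a(x)$ in $Q_x$ lies in $\fQ Q_x$.
\end{lemma}

\begin{proof}
After base change to $R_x/\fQ$, we may assume that $R=R_x$, that $\fq$ is the
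only associated prime of $R$, and that $x$ has a generization $\xi$ over $\fq$.
We must show that $\alpha=a(x)$ lies in $R$. The ideal $\hat\fq=\fq\hat R$ is
prime, and by flatness it is the only associated prime of $\hat R$. The rings
$K=R_\fq$ and $L=\hat R_{\hat\fq}$ are artinian, and $L$ contains both $K$ and
$\hat R$.

Let $\hat X=X\otimes_R\hat R$; it has the same closed fibre as $X$. By going-down
for $\hat X\to X$, the point $x\in\hat X$ has a generization over $\xi$. That
generization lies in $\hat X\otimes_Rk(\fq)$, which is flat over
$\hat R\otimes_Rk(\fq)$. By going-down again, $x$ has a generization
$y\in\hat X$ over $\hat\fq$. We choose a geometric point above it.

The section $a-\alpha$ of $\cP_{\hat X/\hat R}$ has expansion zero at $x$, hence
at $y$. Thus $a(y)=\alpha$ in $L^\sh$. On the other hand, $a(y)$ is the image of
the expansion $\beta\in K^\sh$ of $a$ at the image of $y$ in $X$. (The rings
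$K^\sh$ and $L^\sh$ are artinian, so they equal their completions.) The residue
field of $K$ is algebraically closed in that of $L$, so the ind-\'etale
$L$-algebra $L\otimes_KK^\sh$ is local. Its map to $L^\sh$ is then faithfully
flat, whence $\alpha\otimes1=1\otimes\beta$. By faithful flatness of
$K\to K^\sh$, we get $\alpha\in K$.

So the class of $\alpha$ in $Q_x$ is killed by an element of $R\setminus\fq$.
This element is a nonzerodivisor and $Q_x$ is flat, hence the class is zero.
\end{proof}

\begin{theo}\label{theo:completion}
Let $R$ be quasi-excellent. For each $i$, the sheaves $\cP$ and $f^{-1}\cO_S$
have the same image in $\cO_i$. Hence $\cP=\lim_i f^{-1}\cO_S/\cJ_i$, where
$\cJ_i=\ker(f^{-1}\cO_S\to\cO_i)$.
\end{theo}

\begin{proof}
Let $a\in\cP_x$ and $J=\ker(R_x\to\cO_{i,x})$. Contracting a primary
decomposition of $0$ in $\cO_{i,x}$, we write $J=\fQ_1\cap\dots\cap\fQ_m$ with
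$\fQ_j$ primary ideals whose radicals lift. As $Q_x$ is flat, we have
$\bigcap_j\fQ_jQ_x=JQ_x$. By Lemma~\ref{lemma:primary} there is an $r\in R_x$
with $a(x)\in r+J\hat R_x$. By \eqref{eq:congruence} and Krull's theorem, $a_i=r$
in $\cO_{i,x}$.
\end{proof}

\begin{theo}\label{theo:sufficient}
Let $R$ be quasi-excellent. If all gaps of all charts of $X/S$ are complete, then
$\iota$ is an isomorphism.
\end{theo}

\begin{proof}
Let $a\in\cP(X)$ and let $x$ be a geometric point. Take an irredundant primary
decomposition of $0$ in $R_x$. By flatness of $Q_x$, it is enough to show that
$a(x)\in R_x+\fQ\hat R_x$ for each component $\fQ$. If the radical $\fq$ of $\fQ$
lifts, this is Lemma~\ref{lemma:primary}. Assume that it does not.

Consider the cofiltered system of charts $U\to E$ in which $U$ is an \'etale
neighbourhood of $x$. Let $e,\eta\in E$ be the images of $x$ and $\fq$. By
flatness, $\eta$ is an associated point of $E$. We have
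\[
0=\cO_{0,x}\otimes_{R_x}k(\fq)=\colim\ \cO(U)\otimes_{\cO(E)}k(\eta),
\]
so $(\eta,e)$ is a gap for all small enough charts. For small enough $E$, the
connected component of $x$ in the fibre of $X\times_SE$ over $e$ is geometrically
connected, and Proposition~\ref{prop:artinian} then shows that
$a(x)\in\hat\cO_{E,e}$. Fix a chart with both properties, and view $\eta$ as a
prime ideal. Completeness of the gap means that
$\hat\cO_{E,e}=\cO^\h_{E,e}+\eta\hat\cO_{E,e}$. By iteration the same holds with
$\eta^n$ in place of $\eta$. For large $n$ we have $\eta^nR_x\subset\fQ$, and we
are done.
\end{proof}

\subsection{The obstruction attached to a gap}
\label{ss:necessary}

Now $R$ is again an arbitrary noetherian ring. To produce non-algebraic
expansions we use a variant of Eisenstein's theorem on the denominators of
algebraic power series.

\begin{lemma}\label{lemma:eisenstein}
Let $D$ be a noetherian domain, $\fp$ a non-maximal prime and $0\ne h\in\fp$.
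There exist $u\in D\setminus\fp$ and positive integers $n_0<n_1<\cdots$ and
$m_0,m_1,\dots$ such that the sum $\sum_kh^{n_k}u^{-m_k}\in\hat D_\fp$ does not
belong to $D^\h_\fp$.
\end{lemma}

\begin{proof}
Choose $u\notin\fp$ with $\fp+uD\ne D$ and localize $D$ at a minimal prime of
$\fp+uD$. Then $D$ is local, $u$ is not a unit, and $\fp D[1/u]$ is maximal. We
claim that every $\beta\in D^\h_\fp$ satisfies
\begin{equation}\label{eq:growth}
u^{n^3}\beta\in D+\fp^n\hat D_\fp\qquad\text{for all large }n.
\end{equation}
Indeed, $\beta$ lies in the image $D'\subset\hat D_\fp$ of an \'etale
$D[1/u]$-algebra whose fibre at $\fp$ is $k(\fp)$. Then $D'=D[1/u]+\fp D'$, so
$D'$ is generated over $D[1/u]$ by finitely many elements $y_j\in\fp D'$. Let $B$
be the $D$-algebra generated by the $y_j$, and $J\subset B$ the ideal generated
by $\fp$ and the $y_j$. We have $D'=B[1/u]$, $B=D+J$, $J\subset\fp\hat D_\fp$ and
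$u^cJ\subset\fp B$ for some $c\ge 1$. Hence
$u^{cn}J^n\subset\fp^nB\subset D+J^{n+1}$. By induction
$u^{cn^2}B\subset D+J^n$ for all $n\ge1$, which implies~\eqref{eq:growth}.

By Krull's theorem we can choose the $n_k$ so that
$h^{n_k}\notin\fp^{n_{k+1}}D_\fp$. Suppose that $m_0,\dots,m_{k-1}$ are chosen,
and set $n=n_{k+1}$. Let $N$ be the $D$-submodule of $D_\fp/\fp^nD_\fp$ generated
by $u^{-n^3}$ and $\sum_{j<k}h^{n_j}u^{-m_j}$. Since $\bigcap_mu^mN=0$, we can
choose $m_k$ with $h^{n_k}u^{-m_k}\notin N$. The later terms of the series lie in
$\fp^n\hat D_\fp$, so its sum violates \eqref{eq:growth} for every $n=n_{k+1}$.
\end{proof}

\begin{theo}\label{theo:necessary}
Assume that $\iota$ is an isomorphism, and let $(\fq,\fp)$ be a gap of $f$. Then
$\fp$ is a maximal ideal of $R$ and the gap is complete.
\end{theo}

\begin{proof}
Write $\fq=\operatorname{Ann}(r)$ with $r\in R$, and set $D=R/\fq$ and
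$I=\ker(R\to A/\fq A)$. Since the fibre of $f$ over $\fq$ is empty and the fibre
over $\fp$ is not, we have $\fq\subsetneq I\subset\fp$. If $h\in I$, then
$h^{p^i}\in\fq A_i$, so $rh^{p^i}=0$ in $A_i$. Multiplication by $r$ therefore
defines compatible maps $D\to A_i$, each of which kills a power of $I$. The same
holds after inverting any $u\in R\setminus\fp$. We obtain an $R$-linear map
\[
\mu:\lim_nD[1/u]/I^nD[1/u]\too\cP(\Spec A[1/u]).
\]
Let $x$ be a geometric point over $\fp$ and $\beta$ an element of the source. By
linearity and $I$-adic approximation, $\mu(\beta)(x)$ is the image of $\beta$
under $r:D\otimes_R\hat R_x\to\hat R_x$. By hypothesis this image lies in $R_x$.
As $Q_x$ is flat, the map $r:D\otimes_RQ_x\to Q_x$ is injective. So the image of
$\beta$ in $D\otimes_R\hat R_x$ lies in $D\otimes_RR_x=D_\fp^\sh$. It also lies
in $\hat D_\fp$. Now $\hat D_\fp\cap D_\fp^\sh=D_\fp^\h$, because $D_\fp^\sh$ is a
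union of finite free local $D_\fp^\h$-algebras $D'$, with completions
$D'\otimes_{D^\h_\fp}\hat D_\fp$. We have proved:
\begin{equation}\label{eq:image}
\text{for all $u\notin\fp$, the image of }\lim_nD[1/u]/I^nD[1/u]
\text{ in }\hat D_\fp\text{ lies in }D^\h_\fp .
\end{equation}
Lemma~\ref{lemma:eisenstein}, applied to a nonzero $h\in ID$, shows that $\fp$ is
maximal. This applies to every prime in the image of $\Spec(A/\fq A)\to S$, in
particular to the minimal primes of $I$. So $R/I$ is artinian, and $\hat D_\fp$
is a direct factor of $\lim D/I^nD$. Now \eqref{eq:image} with $u=1$ gives
$D^\h_\fp=\hat D_\fp$.
\end{proof}

\subsection{Separable algebras over arbitrary rings}

Let $R$ be any ring, $A$ a flat, finitely presented, separable $R$-algebra, and
$f:X\to S$ the morphism of spectra. We use two known results.
\begin{enumerate}
\item[(i)] The maps $A_{i+1}\to A_i$ are injective with $R$-flat cokernels
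(\cite[Theorem~3]{Du95}; see \cite[4.1.2]{HOR} for non-noetherian $R$).
\item[(ii)] There is a morphism $X\to\pi_0(X/S)$ which is initial among morphisms
from $X$ to \'etale $S$-algebraic spaces (\cite[2.5.2]{Rom11},
\cite[5.3.1]{HOR}).
\end{enumerate}

\begin{prop}\label{prop:separable}
In this situation $\theta_C$ is an isomorphism for all $R$-algebras $C$.
\end{prop}

\begin{proof}
By flatness, $\iota$ is injective on stalks. Let $a\in\lim A_i$; by (i) it is
determined by $a_0$. Choose a finitely generated subring $R'\subset R$ and a
flat, separable $R'$-algebra of finite type $A'$ such that $A=A'\otimes_{R'}R$
and $a_0\in A'$. The $R'$-module $A'/A'_i$ is flat by (i), so it embeds in
$A/A_i$. Thus $a_0\in A'_i$ for all $i$, and $a$ comes from $\lim A'_i$. By
Theorem~\ref{theo:open} over $R'$, it lies in the image of $\iota$. The same
applies to every affine \'etale $X$-scheme $U$, so $\iota$ is an isomorphism.

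A sheaf of sets $\mathcal F$ on $S_\et$ is an \'etale algebraic space. By (ii) we
have $\Gamma(U,f^{-1}\mathcal F)=\Hom_S(\pi_0(U/S),\mathcal F)$. So $f^{-1}$
commutes with products, and Remark~\ref{rema:fp} concludes.
\end{proof}

\subsection{Examples}

\begin{exam}[A finite flat morphism over a non-noetherian base]
\label{ex:nonnoeth}
Let $R$ be the rank two valuation ring $\FF_p[t]_{(t)}+z\,\FF_p(t)[[z]]$, in
which $z$ is divisible by all powers of $t$. Let $A=R[T]/(T^2-tT)$. Then
$A_i=R[T_i]/(T_i^2-t^{p^i}T_i)$, with transition maps
$T_{i+1}\mapsto T_i^p=t^{p^{i+1}-p^i}T_i$. The elements $a_i=zt^{-p^i}T_i$ form
an $\Frob$-divided function. The strict henselization of $A$ at its closed point
is $R^\sh\oplus R^\sh T$, and $a_0=zT$ does not lie in $R^\sh$. Hence $\iota$ is
not surjective.
\end{exam}

\begin{exam}[A blow-up of a non-excellent regular base]\label{ex:nagata}
Let $k$ be a field of characteristic $p\ne2$ and let $w\in xk[[x]]$ be
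transcendental over $k(x)$. Nagata \cite[Appendix, Example~7]{Na62} constructs a
regular local ring $R$ with maximal ideal $(x,y)$ and completion $k[[x,y]]$,
which contains $z=(y+w)^2$ and is such that $R[Z]/(Z^2-z)$ is normal. The local
ring $R^\sh[Z]/(Z^2-z)$ is then normal too, so $z$ is not a square in $R^\sh$.

Let $A=R[x/y]$. As $R$ is normal and $A$ is a domain containing $R$, the charts
of $\Spec A\to\Spec R$ have no gaps. Consider the \'etale $A$-algebra
$B=A[\tau,\tau^{-1}]/(\tau^2-z/y^2)$. It has points over the closed point of $R$,
since $z/y^2$ takes the value $1$ at the point $x/y=y=0$. The rings
$A_i=R[T]/(y^{p^i}T-x^{p^i})$ have no $y$-torsion, so their transition maps are
injective. The same then holds for all \'etale $A$-algebras.

The spectrum of $B\otimes_R\hat R$ is the disjoint union of two pieces, on which
$y\tau=\pm(y+w)\in\hat R$. So $y\tau$ lies in $B_i\otimes_R\hat R$ for all $i$,
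hence in $B_i$ by faithful flatness. It defines an $\Frob$-divided function whose
square is $z$. Its germ at a point of the closed fibre cannot come from $R^\sh$.
Thus Theorems~\ref{theo:completion} and~\ref{theo:sufficient} both fail for this
$R$.
\end{exam}

\section{$\Frob$-divided objects and the \'etale homotopy type}
\label{sec:main}

We now assemble the main theorems. For targets locally of finite type, nothing
more is needed. For general targets, infinitely many $\Frob$-divided functions
have to be descended to one \'etale neighbourhood of the base. We do this
in~\ref{ss:uniform}, using the finiteness statement in the identity principle,
and we conclude in~\ref{ss:proofs}.

\subsection{The case of affine targets}
\label{ss:uniform}

\begin{prop}\label{prop:uniform}
Let $f:X\to S=\Spec R$ be a morphism of finite type of noetherian affine schemes,
and $C$ any $R$-algebra.
\begin{enumerate}
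\item[\rm(1)] The map $\theta_C$ is a monomorphism.
\item[\rm(2)] If $\iota$ is an isomorphism and no chart of $X/S$ has a gap, then
$\theta_C$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
We work on the stalks at a geometric point $x$.

(1) Let $E$ be an affine \'etale neighbourhood of $f(x)$. If two homomorphisms
$C\to\cO(E)$ have the same image under $\theta_C$, they agree in $R_x$ by
Corollary~\ref{coro:stalks}. Shrink $E$ so that all its associated points
specialize to the image of $x$. Then $\cO(E)\to R_x$ is injective and the two
homomorphisms are equal.

(2) We must lift, near $x$, a homomorphism $C\to\cP(X')$ where $X'$ is an affine
\'etale neighbourhood of $x$. We may assume $X'=X$ and $C=\cP(X)$. We use twice
the following consequence of Corollary~\ref{coro:stalks}: if $E$ is \'etale over
$S$ and the image of a morphism of finite type $U\to E$ contains $\Ass E$, then
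$\cO(E)\to\cP(U)$ is injective.

\smallskip

\noindent Step 1. By Proposition~\ref{prop:identity} applied to $X\times_SX$,
there are finitely many sets $Z(\pr_1^*a-\pr_2^*a)$ with $a\in\cP(X)$. Choose
finitely many sections realizing all of them. Choose a chart $g:U\to E$, with $U$
an \'etale neighbourhood of $x$, on which these sections come from $\cO(E)$. Then
$U\times_EU$ maps into all the sets in question. So {\em every} $a\in\cP(X)$
satisfies $\pr_1^*a=\pr_2^*a$ on $U\times_EU$. Put $Y=g(U)$.

\smallskip

\noindent Step 2. {\em Each $a|_U$ comes from a function on an open subset
$V_a\subset E$ containing $Y$.} Since $\iota$ is an isomorphism, there is a chart
$U'\to E'$ of $U/E$, with $U'\to U$ \'etale surjective, on which $a$ comes from
some $b\in\cO(E')$. Remove from $E'$ the closures of the associated points which
are not in the image of $U'$. As there are no gaps, these closures do not meet
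that image. Now the image of $U'$ contains $\Ass E'$. An associated point of
$E'\times_EE'$ has both its projections in $\Ass E'$, so it lies in the image of
$U'\times_EU'$. By Step~1 we get $\pr_1^*b=\pr_2^*b$. Hence $b$ descends to the
image $V_a$ of $E'$ in $E$.

\smallskip

\noindent Step 3. {\em The open set $V_a$ can be chosen independently of $a$.} As
above, removing closures of associated points gives an open set $V_0\supset Y$
with $\Ass V_0\subset Y$. The constructible set $V_0\setminus Y$ is a finite
union of sets $Z$, each closed in an affine open $W\subset V_0$. Such a $Z$
contains no associated point, so it lies in the zero locus of a nonzerodivisor
$h\in\cO(W)$. The points of $Z$ where $E$ has depth $1$ are associated to
$\cO(W)/h$. Therefore $V_0\setminus Y$ has only finitely many points of depth at
most $1$. Remove from $V_0$ the closures of those which have no specialization in
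$Y$, and call $V\supset Y$ the result.

A point of $V\setminus V_a$ has no specialization in $Y$, so it has depth at
least $2$. Hence $\cO(V)=\cO(V\cap V_a)$ by \cite[IV, 5.10.5]{EGA}. Thus the
image of $\cP(X)\to\cP(U)$ lies in the subring $\cO(V)\subset\cP(U)$. This gives
the required homomorphism $\cP(X)\to\cO(V)$.
\end{proof}

\subsection{The case of stacks}
\label{ss:proofs}

\begin{theo}\label{theo:A}
Let $\sX\to S$ be an algebraic stack, locally of finite presentation. If $S$ is
locally noetherian and $\sX\to S$ is universally open, or if $\sX\to S$ is flat
and separable, then $\Theta_{\sX,\sM}$ is an equivalence for all Deligne-Mumford
$\infty$-stacks $\sM$.
\end{theo}

\begin{proof}
By Proposition~\ref{prop:reduction}, it suffices to see that $\theta_C$ is an
isomorphism for all charts and all $C$. In the first case the charts are
universally open and have no gaps, so this follows from Theorem~\ref{theo:open}
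and Proposition~\ref{prop:uniform}(2). In the second case it is
Proposition~\ref{prop:separable}.
\end{proof}

\begin{coro}\label{coro:A'}
Under these hypotheses,
$\Map(\Pi_\infty(\sX/S),\sM)=\lim_i\Map(\sX_i,\sM)$ for every
pro-Deligne-Mumford $\infty$-stack $\sM$. The same holds for $\Pi_n(\sX/S)$ and
pro-Deligne-Mumford $n$-stacks.
\end{coro}

\begin{proof}
For a constant pro-object, combine Theorem~\ref{theo:A} and \eqref{eq:Fdiv}. The
general case follows by passing to the limit. If $\sM$ is $n$-truncated then so
is $\sM^\et$, and $\Pi_\infty$ may be replaced by $\Pi_n$ in~\eqref{eq:Pi}.
\end{proof}

\begin{rema}\label{rema:Pi1}
The pro-groupoid of \cite[5.2.5]{HOR} pro-represents morphisms to
{\em finitely presented} \'etale $1$-stacks; denote it by $\Pi_1^{\rm fp}$. Let
$S$ be noetherian, $\sX$ a flat, finitely presented $1$-stack, and $\sM$ a
quasi-separated Deligne-Mumford $1$-stack. For $E$ affine and \'etale over $S$
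and $a,b\in\sM(E)$, the space $I=\underline{\rm Isom}(a,b)$ is noetherian and
unramified over $E$. Sections of unramified morphisms are open immersions, so
$I^\et$ is the open locus where $I\to E$ is \'etale, and it is noetherian. Hence
$\sM^\et$ is quasi-separated, and is a filtered union of finitely presented open
substacks. It follows that $\Map(\Pi_1^{\rm fp}(\sX/S),\sM)=\Map(\sX,\sM^\et)$.
Theorem~\ref{theo:A} therefore gives
\[
\Map(\Pi_1^{\rm fp}(\sX/S),\sM)\simeq\Map(\sX,\Fdiv(\sM))
\]
with no assumption on the fibres. Our statements concern morphisms over $S$; over
another base $T$ they are to be applied to $\sX_T/T$. We do not assert that the
homotopy type commutes with base change.
\end{rema}

\begin{theo}\label{theo:B}
Let $S$ be locally noetherian and $\sX\to S$ an algebraic stack, locally of
finite type. Then $\Theta_{\sX,\sM}$ is fully faithful for all Deligne-Mumford
$\infty$-stacks $\sM$, and conditions {\rm(a)}, {\rm(b)}, {\rm(c)}
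of~\ref{ss:range} satisfy assertions {\rm(1)}, {\rm(2)}, {\rm(3)} of Theorem~B.
\end{theo}

\begin{proof}
Full faithfulness follows from Propositions~\ref{prop:reduction}
and~\ref{prop:uniform}(1).

(1) Clearly (a) implies (b). Condition (b) says that $\iota$ is an isomorphism
for every chart. A chart of $\sX'$ is a chart of $\sX$, so (b) implies (a) by
Remark~\ref{rema:fp} and Proposition~\ref{prop:reduction}. It implies (c) by
Theorem~\ref{theo:necessary}. For $S$ quasi-excellent, (c) implies (b) by
Theorem~\ref{theo:sufficient}.

(2) Combine Theorem~\ref{theo:sufficient} with
Propositions~\ref{prop:uniform}(2) and~\ref{prop:reduction}.

(3) Universal openness is sufficient by Theorem~\ref{theo:A}. Conversely, let
$U\to E$ be a chart which is not universally open. By \cite[IV, 8.10.2]{EGA},
some $U\times\bA^n\to E\times\bA^n$ is not open. So there are a point $x$ of the
source and a generization $t$ of its image which does not lift to a generization
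of $x$. Let $T$ be the closure of $t$, with its reduced structure. Then $x$ has
an affine open neighbourhood $U'\subset U\times_ET$ whose fibre over $t$ is
empty. Set $S'=T\times\bA^1$. The chart $U'\times\bA^1\to S'$ of $\sX_{S'}/S'$
misses the generic point of $S'$, and its image contains a non-closed point. By
Theorem~\ref{theo:necessary}, condition (b) fails over $S'$.
\end{proof}

\begin{coro}\label{coro:normal}
Let $S$ be of finite type over a field $k$. Then {\rm(a)} holds if and only if no
chart has a gap. If moreover $S$ is a normal integral scheme and $\sX=X$ is a
scheme, this means that every irreducible component of $X$ dominates $S$.
\end{coro}

\begin{proof}
The local domain $D$ attached to a gap has a nonzero element $h$ in its maximal
ideal. So $\hat D$ contains $k[[h]]$, which has infinite transcendence degree
over $k$, whereas $D^\h$ is algebraic over $D$. Hence no gap is complete, and the
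first claim follows from Theorem~\ref{theo:B}.

Let $S$ be normal and integral, and let $U\to E$ be a chart. The associated
points of $E$ are the generic points of its connected components. If all
components of $X$ dominate $S$, the generic points of $U$ map to generic points
of $E$, so there is no gap. Otherwise some nonempty affine open of $X$ has empty
generic fibre, and it provides a gap.
\end{proof}

\begin{coro}\label{coro:isotrivial}
Let $S$ be a quasi-excellent scheme, and let $X$ be a scheme and $\sM$ a
Deligne-Mumford $\infty$-stack, both locally of finite type over $S$. Each term
$x_i$ of an $\Frob$-divided object of $\sM$ over $X$ factors, \'etale locally on
$X$, through an unramified $S$-scheme.
\end{coro}

\begin{proof}
We may assume $S$ and $X$ affine. By Lemma~\ref{lemma:cartesian}, the object
lifts \'etale locally to $\Fdiv(\Spec C)$, where $\Spec C$ is \'etale over $\sM$
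and of finite type over $S$. Apply Theorem~\ref{theo:completion} to the images of
finitely many generators of $C$. We obtain an \'etale covering by charts $U\to E$
such that $C\to\cO(U_i)$ lands in the image of $\cO(E)$. Then $x_i|_{U_i}$
factors through a closed subscheme of $E$.
\end{proof}

\end{document}
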